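\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\osc{\operatorname{osc}}
\newcommand\one{\mathbf{1}}
\newcommand\CE{\mathcal{E}}
\newcommand\CD{\mathcal{D}}
\newcommand\CG{\mathcal{G}}
\newcommand\CH{\mathcal{H}}
\newcommand\CT{\mathcal{T}}
\newcommand\Bc{\bm c}
\newcommand\Bu{\bm u}
\newcommand\Bv{\bm v}
\newcommand\Bw{\bm w}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real roots with respect to random permutations]{Real roots with respect to random permutations: the Gaussian case is extremal up to a constant}
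\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expected number of real roots of $\sum_k c_k\xi_kx^k$ is given by an exact formula when the $\xi_k$ are independent standard Gaussians. We prove that, for every log-concave sequence $(c_k)$ and every exchangeable vector $(\xi_k)$, the expected number of positive roots is at most an absolute constant times the Gaussian value. No moment or non-degeneracy assumption is made. A bound of the same order holds for negative roots unless the coefficients are nearly constant. The case of equal weights is S\"oze's answer to a question of Shepp.

As an application, the $d$-th derivative of any random permutation polynomial of degree $n$ has $O(\sqrt{d+1}\log\frac{2n}{d+1})$ nonzero real roots on average, uniformly in $d$. Under a second moment condition we find the asymptotics. These results settle two problems of Do, Nguyen, Phan, Tran and Vu.

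The main tool is a new small ball inequality on the symmetric group. It holds for arbitrary weights and has sub-gaussian decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real roots in product spaces}
Let $n\ge1$ and let $\Bc=(c_0,\dots,c_n)$ be positive weights. Consider
\begin{equation}\label{eqn:P}
P(x)=\sum_{k=0}^n c_k\xi_kx^k,
\end{equation}
where the $\xi_k$ are real random variables. For $I\subset\R$, let $N_I^{\pm}(P)$ count the roots of the form $\pm e^t$ with $t\in I$, with multiplicity. Put $N^\pm=N^\pm_\R$ and $N^*=N^++N^-$. All counts are $0$ for the zero polynomial.

Let $\rho(t)$ be the standard deviation of the law on $\{0,\dots,n\}$ proportional to $c_k^2e^{2kt}$, and set
\[
G_I=\frac1\pi\int_I\rho(t)\,dt,\qquad G=G_\R .
\]

\begin{theorem}[Kac \cite{Kac}, Edelman--Kostlan \cite{EK}]
If the $\xi_k$ are independent standard Gaussians, then $\E N^+_I(P)=\E N_I^-(P)=G_I$.
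\end{theorem}

Thus $2G\sim\frac2\pi\log n$ for the Kac weights $c_k=1$, $2G=\sqrt n$ for the elliptic weights $\binom nk^{1/2}$, and $2G\sim\frac2\pi\sqrt n$ for the Weyl weights $(k!)^{-1/2}$. These sequences are \emph{log-concave}, that is, $c_k^2\ge c_{k-1}c_{k+1}$. Differentiating $P$ preserves this property.

Such asymptotics extend to many other laws; see Ibragimov--Maslova \cite{IM}, Tao--Vu \cite{TV}, Do--Nguyen--Vu \cite{DNV} and Flasche--Kabluchko \cite{FK}. These results use independence and some control of the tails. For heavy tails the answer changes \cite{LS}.

\medskip
\noindent\textit{Notation.} We use $O,\Omega,\Theta$ and $o$ in the usual way. Implied constants are absolute unless a dependence is indicated, and $\pi$ in a subscript is a uniformly random permutation. For a vector $\Bw$ with mean $\bar w$, put
\[
\sigma(\Bw)=\Big(\sum_i(w_i-\bar w)^2\Big)^{1/2},\qquad \osc(\Bw)=\max_iw_i-\min_iw_i\le2\sigma(\Bw).
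\]
Deleting entries, or applying a $1$-Lipschitz map to them, does not increase $\sigma$. We write $\Bw_A$ for the restriction of $\Bw$ to $A$. A vector is \emph{$\Delta$-separated} if any two of its entries differ by at least $\Delta$.

\subsection{The space of random permutations}
Shepp asked whether a Kac polynomial has $O(\log n)$ real roots on average for every i.i.d.\ law; see \cite{S1} for the history. The answer came from the symmetric group. Given its multiset of values, an exchangeable vector (in particular an i.i.d.\ one) is a uniformly random permutation of a fixed vector. So one studies
\[
P_\pi(x)=\sum_{k=0}^nw_{\pi(k)}x^k .
\]

\begin{theorem}[S\"oze \cite{S2}]\label{thm:Soze}
For $n\ge2$ and every $\Bw$, we have $\E N^*(P_\pi)=O(\log n)$.
\end{theorem}

The proof is tied to equal weights, and does not apply even to $P'_\pi$. Do, Nguyen, Phan, Tran and Vu developed an anti-concentration theory for random permutations and used it to treat derivatives under a moment condition.

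\begin{theorem}[\cite{DNPTV}]\label{thm:DNPTV}
Suppose that the fourth central moment of the entries of $\Bw$ is at most $K$ times their squared variance. Then $\E N^*(P_\pi^{(d)})=O_{K,d}(\log n)$.
\end{theorem}

They asked whether non-degeneracy is needed here. They also asked for asymptotics, which were unknown even for $w_i=i$. Both theorems are instances of a general question.

\begin{problem}\label{problem}
Given the weights $\Bc$, how many real roots can \eqref{eqn:P} have on average, if the coefficients are only assumed to be exchangeable?
\end{problem}

\section{New results}

Our results are of three kinds.
\begin{itemize}
\item Theorems \ref{thm:main} and \ref{thm:neg} address Problem \ref{problem} for all log-concave weights. For positive roots, the answer is $\Theta(G)$.
\item Theorem \ref{thm:asym} gives first order asymptotics for randomly permuted coefficients.
\item Theorem \ref{thm:ball} is the small ball inequality behind these results.
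\end{itemize}

\subsection{Comparison with Gaussian coefficients}

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that, for every log-concave $\Bc$ and every exchangeable $(\xi_0,\dots,\xi_n)$,
\[
\E N^+(P)\le C\,G .
\]
Moreover, $\E N_I^+(P)\le C(1+|I|+G_I)$ for every bounded interval $I$.
\end{theorem}

The polynomial $(1+x)^n$ has $n$ negative roots, while $G=o(n)$ for its weights. So on the negative axis one has to exclude coefficients close to a nonzero constant.

\begin{condition}\label{cond:spread}
A law on $\R$ is \emph{$\delta$-spread} if, for every $x\in\R$, it gives mass at least $\delta$ to $\{y:|y-x|\ge\delta|x|\}$. A vector is $\delta$-spread if its empirical law is.
\end{condition}

Every law other than a point mass is $\delta$-spread for some $\delta>0$. Every law with median $0$ is $\frac12$-spread.

\begin{theorem}[Negative roots]\label{thm:neg}
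Let $\Bc$ be log-concave. Let $(\xi_k)$ be a uniformly random permutation of a $\delta$-spread vector, or an i.i.d.\ sequence with a $\delta$-spread law. Then $\E N^-(P)=O_\delta(G)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} fails for general weights. Let $c_k=1$ for $0<k<n$ and let $c_0=c_n\to\infty$, so that $G\to1/2$. Let the $\xi_k$ be i.i.d., equal to $0$ with probability $1/2$ and standard Gaussian otherwise. The event $\xi_0=\xi_n=0$ then contributes $\Omega(\log n)$ to $\E N^+(P)$.
\end{remark}

\subsection{Asymptotics}
Here $\Bc$ and $\Bw\in\R^{n+1}$ depend on $n\to\infty$.

\begin{condition}\label{cond:UI}
The random entry $w_{\pi(0)}$ has variance $1$, and the variables $w_{\pi(0)}^2$ are uniformly integrable in $n$. We write $\mu=\mu_n$ for the mean of $w_{\pi(0)}$.
\end{condition}

\begin{theorem}\label{thm:asym}
Let $\Bc$ be log-concave, and let $\xi_k=w_{\pi(k)}$ with $\Bw$ as in Condition \ref{cond:UI}. Suppose that for every fixed $H>1$ the set
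\[
I_H=\{t:\ \rho(t)\le H\ \text{ or }\ 1/H\le\mu^2\rho(t)\le H\}
\]
satisfies $G_{I_H}=o(G)$. Then
\[
\E N^-(P)=G+o(G),\qquad \E N^+(P)=G_{\{\mu^2\rho\le1\}}+o(G).
\]
\end{theorem}

\subsection{A new bound on the small ball probability}
For $\Bv,\Bw\in\R^n$ let $S_\pi=\sum_{i=1}^nv_iw_{\pi(i)}$.

\begin{theorem}\label{thm:ball}
Let $\Bv$ be $\Delta$-separated, with $\Delta>0$. Let $\psi:\R\to\R$ be nondecreasing and $1$-Lipschitz, and suppose that $\Bu=(\psi(w_i))_i$ is not constant. Then for all $x\in\R$ and $r\ge0$,
\begin{equation}\label{eqn:ball}
\P(|S_\pi-x|\le r)=O\Big(\frac{r/\Delta+\osc(\Bu)}{n\,\sigma(\Bu)}\Big).
\end{equation}
If also $\sum_iw_i=0$, $\sum_iw_i^2=1$, $\|\Bv\|_\infty\le1$ and $r\le1$, then the right-hand side may be multiplied by $e^{-\Omega(x^2)}$.
\end{theorem}

For $\psi(y)=y$, this removes a factor $\sqrt{\log n}$ from a bound of Berger, Berkowitz, Devlin and Vu \cite[Corollary 1.6]{BBDV}. For $v_i=i/n$ and every centered unit vector $\Bw$, it gives
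\[
\P(|S_\pi-x|\le1/n)=O\big(n^{-1}e^{-\Omega(x^2)}\big).
\]
S\"oze \cite{S2} proved this with $e^{-\Omega(|x|)}$ and remarked that sub-gaussian decay is possible. That improvement is posed as a problem in \cite{DNPTV}, and is proved there when $\osc(\Bw)\sqrt{\log n}$ is small.

\section{Applications}

\subsection{Critical points}
The hypothesis of Theorem \ref{thm:DNPTV} can be removed, and $d$ may grow with $n$.

\begin{theorem}\label{thm:crit}
For every $\Bw\in\R^{n+1}$ and every $0\le d<n$,
\[
\E N^*(P_\pi^{(d)})=O\Big(\sqrt{d+1}\,\log\frac{2n}{d+1}\Big).
\]
The same bound therefore holds for arbitrary exchangeable coefficients.
\end{theorem}

\begin{theorem}\label{thm:KM}
Under Condition \ref{cond:UI}, for every fixed $d\ge0$,
\[
\E N^*(P_\pi^{(d)})=\frac{1+\sqrt{2d+1}}{2\pi}\Big(\log n+\log\frac1{\mu^2+1/n}\Big)+o(\log n).
\]
In particular, if $w_i=i$, then $\E N^*(P_\pi)\sim\frac1\pi\log n$.
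\end{theorem}

For $\mu=0$ this agrees with the formula for i.i.d.\ coefficients (see \cite{DNV}). It also shows that the factor $\sqrt{d+1}$ in Theorem \ref{thm:crit} is optimal.

\subsection{Other classical weights}
Theorems \ref{thm:main} and \ref{thm:neg} immediately give the following.

\begin{corollary}
For elliptic or Weyl weights and any exchangeable coefficients, $\E N^+(P)=O(\sqrt n)$. If the coefficients are a random permutation of a $\delta$-spread vector, then $\E N^*(P)=O_\delta(\sqrt n)$.
\end{corollary}

\section{Some lemmas}

\subsection{Large deviations}
The next estimate follows from \cite[Theorem 3.1]{AChW}; see also \cite[Section 4]{DNPTV}.

\begin{lemma}\label{lemma:dev}
For $\bm a,\bm b\in\R^M$, $\lambda>0$ and $S=\sum_ia_ib_{\pi(i)}$,
\[
\P\big(|S-\E S|>\lambda\,\sigma(\bm a)\|\bm b\|_\infty\big)=O(e^{-\Omega(\lambda^2)}).
\]
\end{lemma}

Hoeffding's inequality \cite{Hoe}, applied at $O(1/\eps)$ quantiles, gives the following.

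\begin{fact}\label{fact:sample}
Take a sample of size $M$, either without replacement from a vector or i.i.d.\ from a law. Except with probability $O_\eps(e^{-\Omega_\eps(M)})$, the frequency of every interval in the sample is within $\eps$ of its mass. In particular, a sample from a $2\delta$-spread vector or law is $\delta$-spread except with probability $O_\delta(e^{-\Omega_\delta(M)})$.
\end{fact}

\subsection{Partial sums and clipping}

\begin{lemma}\label{lemma:max}
Let $(\eta_k)$ be a uniformly random arrangement of $M$ numbers with sum $0$ and sum of squares $\sigma^2$. Let $B$ be an interval of $s$ indices, and let $(b_k)_{k\in B}$ be unimodal with values in $[0,1]$. Then, for either choice of sign,
\[
\E\max_{B'}\Big|\sum_{k\in B'}(\pm1)^kb_k\eta_k\Big|^2=O(\sigma^2s/M),
\]
where $B'$ runs over the subintervals of $B$.
\end{lemma}

\begin{proof}
After separating even and odd $k$ and summing by parts, it suffices to bound the unweighted sums $\eta_1+\dots+\eta_r$ for $r\le s$. By splitting $B$ we may assume $s\le M/2$. The sequence $(\eta_1+\dots+\eta_r)/(M-r)$ is a martingale, and $\E(\eta_1+\dots+\eta_s)^2\le\sigma^2s/M$. Apply Doob's inequality.
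\end{proof}

Given $M$ numbers and an integer $1\le K\le M/2$, let $\psi$ be the nearest point map onto the interval between the $K$-th smallest and the $K$-th largest of them. We call applying $\psi$ \emph{clipping at rank $K$}. It changes at most $2K$ of the numbers.

\begin{lemma}\label{lemma:clip}
Let $\Bu$ be a uniformly random arrangement of $M$ numbers clipped at rank $K$. Then $\osc(\Bu)\le\sqrt{2/K}\,\sigma(\Bu)$. If $A$ is a fixed set of at least $\theta M$ indices, then $\sigma(\Bu_A)\ge\sqrt{\theta/2}\,\sigma(\Bu)$ except with probability $O(e^{-\Omega_\theta(K)})$.
\end{lemma}

\begin{proof}
Both extreme values occur at least $K$ times, which gives the first assertion. Put $\eta_k=u_k-\bar u$ and $\sigma=\sigma(\Bu)$. Then
\[
\sigma(\Bu_A)^2=\sum_{k\in A}\eta_k^2-\frac1{|A|}\Big(\sum_{k\in A}\eta_k\Big)^2 .
\]
The first term has mean at least $\theta\sigma^2$, and $(\sum_k\eta_k^4)^{1/2}\le\sqrt{2/K}\,\sigma^2$. By Lemma \ref{lemma:dev} with $\bm b=\one_A$, outside an event of the stated probability the first term is at least $3\theta\sigma^2/4$ and the second is at most $\theta\sigma^2/4$.
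\end{proof}

\section{Small ball probability: proof of Theorem \ref{thm:ball}}

If one entry of $\Bu$ is large, we use a chain argument, in the spirit of \cite{BBDV}. Otherwise we use an exchangeable pair identity of the kind familiar from Stein's method.

\begin{proof}[Proof of \eqref{eqn:ball}]
Let $C_N$ be the least constant such that
\[
\P(|S_\pi-x|\le\Delta\tau)\le\frac{C_N\,\tau}{n\,\sigma(\Bu)}
\]
for all admissible data with $n\le N$ and $\tau\ge\osc(\Bu)$. It is finite, since $\sigma(\Bu)\le\tau\sqrt n$. We must bound it independently of $N$.

Normalize so that $v_1<\dots<v_n$, $\Delta=1$, $\bar u=0$ and $\sigma(\Bu)=1$. Write $S=S_\pi$ and $\CE=\{|S-x|\le\tau\}$. Let $\eps>0$ be a small absolute constant.

\smallskip
\noindent\textbf{Case 1:} $\osc(\Bu)\ge\eps$. By symmetry we may assume that a largest entry $w_1$ has $u_1\ge\eps/2$. All but $16/\eps^2$ indices have $u_i\le\eps/4$, and hence $w_1-w_i\ge\eps/4$. Condition on the relative order in which $w_2,\dots,w_n$ appear. The position of $w_1$ is then uniform. Moving it one step to the right never decreases $S$, and with at most $16/\eps^2$ exceptions it increases $S$ by at least $\eps/4$. Since $\tau\ge\eps$,
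\[
\P(\CE)\le(1+8\tau/\eps+16/\eps^2)/n=O_\eps(\tau/n).
\]

\noindent\textbf{Case 2:} $\osc(\Bu)<\eps$. Then $n\ge\eps^{-2}$. Put $\eta_p=u_{\pi(p)}$ and $\nabla_p=\eta_{p+1}-\eta_p$. Let $S^{(p)}$ be the value of $S$ after the entries in positions $p$ and $p+1$ are exchanged. If $\nabla_p\ne0$, then
\[
S-S^{(p)}=(v_{p+1}-v_p)(w_{\pi(p+1)}-w_{\pi(p)})
\]
has the sign of $\nabla_p$ and modulus at least $|\nabla_p|$. Also $|\nabla_p|\le\tau$. Let $g$ be $0$ to the left of $x-2\tau$, $1$ to the right of $x+2\tau$, and linear in between. Then
\[
\big(g(S)-g(S^{(p)})\big)\nabla_p\ge\frac{\nabla_p^2}{4\tau}\one_\CE .
\]
The exchange preserves the uniform measure and reverses $\nabla_p$. So the left-hand side has mean $2\E[g(S)\nabla_p]$. Put $\lambda_p=p(n-p)/n^2$ and $\Gamma=\sum_p\lambda_p\nabla_p^2$. Summation by parts gives
\begin{equation}\label{eqn:flow}
\E[\one_\CE\Gamma]\le8\tau\,\E\Big|\sum_{p=1}^n(\lambda_{p-1}-\lambda_p)\eta_p\Big|=O(\tau/n).
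\end{equation}
Indeed, the last sum has mean $0$ and variance $\frac1{n-1}\sum_p(\lambda_{p-1}-\lambda_p)^2\le\frac1{n(n-1)}$.

It remains to treat the event that $\Gamma$ is small. Split the positions into three nearly equal intervals $B_1,B_2,B_3$. Let $\Gamma_h$ be the part of $\Gamma$ with $p,p+1\in B_h$. We have $\nabla_p^2\le\eps^2$ and $\E\nabla_p^2=2/(n-1)$. For $|p-q|\ge2$ we have $\E\nabla_p^2\nabla_q^2\le(1+O(1/n))(\E\nabla_p^2)^2$. Thus $\Gamma_h$ has mean $\Theta(1)$ and variance $O(\eps^2)$, and
\[
\P(\Gamma_h<\theta)=O(\eps^2)
\]
for an absolute constant $\theta>0$.

Every pair of positions lies in some complement $B_h^c$. Since $\sigma(\eta_B)^2=\frac1{2|B|}\sum_{i,j\in B}(\eta_i-\eta_j)^2$, there is always an $h$ with $\sigma(\eta_{B_h^c})^2\ge1/3$. The entries in $B_h$ determine both this quantity and $\Gamma_h$. Condition on them and apply the definition of $C_N$ to the other positions. Summing over $h$,
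\[
\P(\CE,\ \Gamma<\theta)=O(\eps^2C_N\tau/n).
\]
Together with \eqref{eqn:flow} and Case 1, this gives $C_N\le O_\eps(1)+O(\eps^2)C_N$. For small $\eps$ we obtain $C_N=O(1)$.
\end{proof}

\begin{proof}[Proof of the sub-gaussian bound]
Assume $|x|\ge10$ and $w_1\le\dots\le w_n$. In law, $S_\pi=\sum_iw_i(v_{\pi(i)}-\bar v)$. Split $\{2,\dots,n-1\}$ by parity into $A_1$ and $A_2$, and let $S_1,S_2$ be the corresponding subsums. The terms $i=1,n$ contribute at most $4$. So $|S_\pi-x|\le1$ forces $|S_h|\ge|x|/4$ for some $h$. By Lemma \ref{lemma:dev} this has probability $O(e^{-\Omega(x^2)})$.

Now condition on $\pi|_{A_h}$. At least $n/2$ entries remain. Each removed $u_i$ lies between its two neighbours, which remain, so $3\sigma(\Bu_{A_h^c})^2\ge\sigma(\Bu)^2$. Apply \eqref{eqn:ball} to the remaining entries.
\end{proof}

\section{Counting sign changes}\label{sect:sign}

We will cover the relevant part of the line by $O(G)$ intervals, and show that each contains $O(1)$ zeros on average. Like Bloch--P\'olya \cite{BP} and S\"oze \cite{S2}, we apply Descartes' rule after smoothing the coefficients. We use a two-sided kernel, which localizes the count to one interval. The main difficulty is that, without moment assumptions, terms with tiny weights may dominate. This is handled in Proposition \ref{prop:tail}.

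In this section and the next, $\Bc$ is log-concave and
\[
f(t)=\sum_{k=0}^nc_k\zeta_ke^{kt},
\]
where $(\zeta_k)$ follows one of three models.
\begin{itemize}
\item[(A)] $\zeta_k=\xi_k$, where $(\xi_k)$ is a uniformly random permutation of any vector.
\item[(B)] $\zeta_k=(-1)^k\xi_k$, where $(\xi_k)$ is a uniformly random permutation of a $2\delta$-spread vector.
\item[(C)] $\zeta_k=(-1)^k(\xi_k-\xi_{k-1})$, where $\xi_{-1},\xi_n$ are constants and $(\xi_0,\dots,\xi_{n-1})$ is a uniformly random permutation of any vector.
\end{itemize}
In (B), constants may depend on $\delta$. In (A) and (C) we put $\delta=1$. Up to an overall sign, each model is preserved by the reflection $k\mapsto n-k$, $t\mapsto-t$. We write $N_J(f)$ for the number of zeros of $f$ in $J$.

\subsection{Descartes' rule on an interval}
Fix a bounded interval $J=(t_-,t_+)$ and an integer $\ell\ge1$ with $1-e^{-|J|}\le1/\ell$. Put $\alpha_k=c_ke^{kt_-}$ and $\beta_k=c_ke^{kt_+}$. Both sequences are unimodal. For $y\in\Z$ define
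\[
L(y)=\sum_{k\le y}\beta_k\zeta_k,\qquad R(y)=\sum_{k>y}\alpha_k\zeta_k,\qquad U(y)=L(y)+e^{|J|y}R(y).
\]
For an interval $W\subset\Z$, let $V(W)$ be one plus the number of sign changes of $(U(y))_{y\in W}$, zeros being ignored. Then $V$ is subadditive over covers by intervals.

\begin{lemma}\label{lemma:Descartes}
We have $N_J(f)\le V(\Z)$. If $L$ or $R$ has constant sign on $W$, then $V(W)\le2$.
\end{lemma}

\begin{proof}
For $t\in J$,
\[
f(t)\Big(\sum_{j\ge0}e^{j(t-t_+)}+\sum_{j\ge1}e^{j(t_--t)}\Big)=\sum_{y\in\Z}U(y)e^{y(t-t_+)} .
\]
The second factor on the left is positive. The first assertion is now Descartes' rule for convergent series, proved by the usual induction with Rolle's theorem \cite[Part V]{PS}. Next, $U(y+1)=L(y)+e^{|J|(y+1)}R(y)$. Hence $U(y+1)-U(y)$ has the sign of $R(y)$, and
\begin{equation}\label{eqn:step}
U(y)-e^{-|J|}U(y+1)=(1-e^{-|J|})L(y).
\end{equation}
Under the hypothesis of the second assertion, $U(y)$ or $e^{-|J|y}U(y)$ is therefore monotone on $W$.
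\end{proof}

The product formula also shows that the reflection reverses the sequence of signs of $U$.

\subsection{A single window}

\begin{lemma}\label{lemma:window}
Let $A,W\subset[0,n-1]$ be integer intervals with $\max A<\min W$ and $|A|\ge\theta|W|$. Put $b=\max_{k\in W}\beta_k$. Suppose that $\beta$ is monotone on $A\cup(A+1)$, with consecutive terms differing by at least $\theta b/\ell$. Let $\CH$ be the $\sigma$-algebra of events invariant under permuting $(\xi_k)_{k\in A\cup W}$. Then
\[
\E\big(V(W)^{4/3}\mid\CH\big)=O_\theta(1).
\]
In model (B), this is asserted on the event that $\xi_{A\cup W}$ is $\delta$-spread.
\end{lemma}

\begin{proof}
Condition on $\CH$ and put $M=|A\cup W|$. Since $V(W)\le M$, it suffices to prove
\begin{equation}\label{eqn:weak}
\P(V(W)>14K)=O(K^{-3/2})\qquad\text{for integers }1\le K\le\delta M/4 .
\end{equation}
Let $\Bu$ be $\xi_{A\cup W}$ clipped at rank $K$, and let $\sigma=\sigma(\Bu)$. Changing all signs if necessary, assume $\bar u\ge0$. In the three models put, respectively,
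\[
\zeta'_k=u_k-\bar u,\qquad \zeta_k'=(-1)^ku_k,\qquad \zeta'_k=(-1)^k(u_k-u_{k-1}).
\]
Split $W$ into at most $K$ fixed intervals $B$ of length at most $2M/K$, and set
\[
\omega_B=\max_{y,y'\in B}\Big|\sum_{y<k\le y'}\beta_k\zeta'_k\Big| .
\]
By Lemma \ref{lemma:max},
\begin{equation}\label{eqn:omega}
\E\omega_B=O(b\sigma/\sqrt K).
\end{equation}
In (B) we must also account for the constant $\bar u$, which contributes $O(b|\bar u|)$ to an alternating sum. This is acceptable: at least $\delta M/2$ unclipped entries are at distance at least $\delta|\bar u|$ from $\bar u$, so $|\bar u|=O(\sigma/\sqrt M)$.

Cut the intervals $B$ just before $k$ and just before $k+1$ whenever $u_k\ne\xi_k$. This gives at most $5K$ segments. If $y<k\le y'$ lie in one segment, then $\zeta_k\ge\zeta_k'$.

Call $y$ a \emph{descent} if $U(y)>0\ge U(y+1)$. Let $D$ be the number of descents that are followed by another descent in the same segment. Then $V(W)\le2D+10K+2$. If $y\in B$ is counted by $D$, there is $y'>y$ in its segment with $U(y')\le0<U(y'+1)$. By \eqref{eqn:step}, $L(y')<0$ and
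\begin{equation}\label{eqn:small}
0<U(y)\le L(y)/\ell\le(L(y)-L(y'))/\ell\le\omega_B/\ell .
\end{equation}
In particular $D=0$ if $\sigma=0$, so assume $\sigma>0$.

By Lemma \ref{lemma:clip}, the event $\CE=\{\sigma(\Bu_A)\ge\theta'\sigma\}$ has probability $1-O(e^{-\Omega(K)})$, for some $\theta'>0$ depending on $\theta$. Condition on $\xi_W$, which determines $\CE$ and every $\omega_B$. For $y\in W$, the variable $U(y)$ is then a constant plus $\sum_{k\in A}v_k\xi_k$. Here $|v_k|=\beta_k$ in (A) and (B), and $|v_k|=\beta_k+\beta_{k+1}$ in (C). So $\Bv$ is $\theta b/\ell$-separated. On $\CE$, Theorem \ref{thm:ball} with the clipping map shows that \eqref{eqn:small} has conditional probability
\[
O\Big(\frac{\omega_B/b+\osc(\Bu)}{M\sigma}\Big).
\]
Sum over $y$, and use \eqref{eqn:omega} and Lemma \ref{lemma:clip}. This gives $\E[D\one_\CE]=O(K^{-1/2})$, and \eqref{eqn:weak} follows from Markov's inequality.
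\end{proof}

\subsection{The tail}
In a list $x_1,\dots,x_M$ with $M\ge3$, call $x_k$ a \emph{$\gamma$-outlier} if
\[
\min_{r\ne k}|x_k-x_r|>e^\gamma\,\sigma\big((x_r)_{r\ne k}\big).
\]
For $\gamma\ge1$, this distance exceeds the diameter of the other entries. So there is at most one $\gamma$-outlier, and it lies outside the convex hull of the others. Define $Z(x_1,\dots,x_M)\in[-\infty,\infty]$ by requiring that $Z>\gamma$ exactly when a $\gamma$-outlier exists.

\begin{proposition}\label{prop:tail}
Let $0\le m\le n$, and suppose that $\beta_k\le e^{-1/(2\ell)}\beta_{k-1}$ for $m<k\le n$. Put $M_i=2^i\ell$ and
\[
\gamma_i=\log\frac{\beta_m}{\beta_{m+M_i}},\qquad \gamma_i'=\gamma_i+|J|M_i,\qquad Z_i=Z(\xi_{m+1},\dots,\xi_{m+M_i}).
\]
Then $V([m+2\ell,\infty))\le X+Y$, where $X,Y\ge0$, $\|Y\|_{5/4}=O(1)$, and
\begin{align}
\E X&=O\Big(\sum_i\P(Z_i>2^i)\Big),\label{eqn:X1}\\
\E X&=O\Big(1+\sum_i\P\big(\gamma_{i+5}/2<Z_i\le3\gamma_i'\big)\Big).\label{eqn:X2}
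\end{align}
Both sums run over $i\ge2$ with $m+M_{i+5}<n$. If $|J|\le1/\ell$, the sum in \eqref{eqn:X2} vanishes.
\end{proposition}

We scan dyadic windows from right to left, and stop when the remaining coefficients are dominated by their mean or by an outlier. Before we stop, sign changes mostly require unusually large coefficients. By exchangeability, these are charged to the probability of an outlier further left.

\begin{proof}
The hypothesis and log-concavity give
\begin{equation}\label{eqn:gamma}
\gamma_i\ge2^{i-1},\qquad\gamma_{i+1}\ge2\gamma_i .
\end{equation}
If $|J|\le1/\ell$, then $3\gamma_i'\le9\gamma_i\le\gamma_{i+5}/2$, which proves the last assertion.

Shift the indices and rescale so that $m=0$ and $\alpha_0=\beta_0=1$. The last index is now $n'=n-m$. We have $\beta_{M_i}=e^{-\gamma_i}$ and $\alpha_{M_i}=e^{-\gamma'_i}$, and $\alpha$ decays at least as fast as $\beta$. If $n'\le2\ell$ there is nothing to prove, since $U$ is constant from $n'$ on. Otherwise let $q\ge1$ be the largest integer with $M_q<n'$.

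\smallskip
\textit{Windows.} Put $W_j=[M_j,M_{j+1}]$ for $1\le j<q$, put $W_q=[M_q,\infty)$, and let $V_j=V(W_j)$. Apply Lemma \ref{lemma:window} with $A=(M_{j-1},M_j]$ and $W=(M_j,\min(M_{j+1},n'-1)]$. Writing $\CH_j$ for the corresponding $\sigma$-algebra, we get
\[
\E(V_j^{4/3}\mid\CH_j)=O(1).
\]
In (B) we redefine $V_j=1$ when $\xi_{A\cup W}$ is not $\delta$-spread. By Fact \ref{fact:sample}, the total change has $L^{5/4}$ norm $O(\sum_jM_je^{-\Omega(M_j)})=O(1)$, and we include it in $Y$.

Let $\CG_i$ be the $\sigma$-algebra of events invariant under permuting $\xi_1,\dots,\xi_{M_i}$. It decreases with $i$, and $\CG_i\subset\CH_j$ for $j<i$. We use two consequences of the moment bound. Both also hold conditionally on $\CG_i$, for windows with $j<i$.
\begin{itemize}
\item[(a)] If $\CE_j\in\CH_j$ and at most six of the $\CE_j$ can occur together, then $\|\sum_jV_j\one_{\CE_j}\|_{5/4}=O(1)$.
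\item[(b)] For any event $\CE$, H\"older's inequality gives $\|V_j\one_\CE\|_{5/4}=O(\P(\CE)^{1/20})$.
\end{itemize}
Let $i_0$ be a large constant. We include in $Y$ the windows with $j<i_0+5$ or $j=q$.

\smallskip
\textit{The stopping index.} Let $\mu_i$ be the mean of $\xi_1,\dots,\xi_{M_i}$, and let $\sigma_i=\sigma(\xi_1,\dots,\xi_{M_i})$. Define $\CD_i\in\CG_i$ as follows. In (A) it is the event $\ell|\mu_i|>e^{2\gamma_i}\sigma_i$. In (B) it is the event that $(\xi_1,\dots,\xi_{M_i})$ is not $\delta$-spread. In (C) it is empty.

Let $i^*$ be the largest $i\in[i_0,q]$ such that $\CD_i$ holds or $Z_i>3\gamma_i'$, and let $i^*=0$ if there is none. Then $\{i^*=i\}\in\CG_i$ for $i\ge i_0$, and $\{i^*\le j\}\in\CG_{j+1}$.

\begin{claim}\label{claim:inside}
$\|V([M_1,M_{i^*}])\one_{i^*\ge i_0}\|_{5/4}=O(1)$.
\end{claim}

\begin{proof}
In (B), the events $\{i^*=i\}\cap\CD_i$ contribute $O(\sum_iM_ie^{-\Omega(M_i)})=O(1)$. In the remaining cases we condition on $\CG_i$ with $i^*=i$, and bound the conditional norm. By (b), we may discard events of conditional probability $O(2^{-i})$, as they cost $O(i2^{-i/20})$.

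\smallskip
\noindent\textbf{Case 1:} model (A), and $\CD_i$ holds. For $0\le y\le M_i$, Lemma \ref{lemma:max} lets us assume that $L(y)$ is within $2^i\sigma_i$ of
\[
\bar L(y)=L(0)+\mu_i\sum_{1\le k\le y}\beta_k .
\]
This function is monotone and $\CG_i$-measurable. Across each $W_j$ with $j<i$, it changes by at least $\ell|\mu_i|e^{-\gamma_i}>2^{i+1}\sigma_i$. So, apart from at most two consecutive windows determined by $\CG_i$, the function $L$ has one constant sign on the left and one on the right. Lemma \ref{lemma:Descartes} and (a) finish this case.

\smallskip
\noindent\textbf{Case 2:} $\CD_i$ fails, so $Z_i>3\gamma_i'$. The position $\kappa$ of the outlier is uniform in $[1,M_i]$. By (b), the windows with $M_{j+1}\ge\kappa$ cost $O(\sum_{j<i}2^{(j-i)/20})=O(1)$. It remains to treat the windows with $M_{j+1}<\kappa$.

Let $\nu$ be the mean of the other $M_i-1$ entries, and let $s$ be their value of $\sigma$. For $1\le k\le M_i$ write
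\[
\xi_k=\nu+\eta_k+z\one_{k=\kappa},\qquad\eta_\kappa=0 .
\]
Then $|z|>e^{3\gamma_i'}s$, and $(\eta_k)$ is a uniform arrangement of numbers with sum $0$ and sum of squares $s^2$. By Lemma \ref{lemma:max}, we may assume that for $1\le y<\kappa$,
\begin{equation}\label{eqn:R}
\big|R(y)-R_0-z\tilde\alpha_\kappa-\nu h(y)\big|\le2^is .
\end{equation}
Here $R_0$ is $\CG_i$-measurable, and $\tilde\alpha_k$ and $h(y)$ are deterministic:
\begin{itemize}
\item in (A), $\tilde\alpha_k=\alpha_k$ and $h(y)=\sum_{y<k\le M_i}\alpha_k\le2\ell$;
\item in (B), $|\tilde\alpha_k|=\alpha_k$ and $h(y)$ is an alternating sum with $|h(y)|\le1$;
\item in (C), $|\tilde\alpha_k|=\alpha_k+\alpha_{k+1}$ and $h=0$.
\end{itemize}

Suppose first that we are in (A) and $\ell|\nu|e^{-\gamma_i'}>2^{i+1}s$. Then the argument of Case 1 applies to $R$. The two exceptional windows are determined by $\CG_i$ and $\kappa$. Since $\{\kappa=k\}\in\CH_j$ for $k>M_{j+1}$, we can again use (a).

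Otherwise $|\nu h(y)|=O(2^ie^{\gamma'_i}s)$. In (B) this holds because at least $\delta M_i\ge2$ entries are at distance at least $\delta|\nu|$ from $\nu$, so that $|\nu|\le s/\delta$. By \eqref{eqn:gamma} and \eqref{eqn:R}, for large $i_0$,
\[
|R(y)-R_0-z\tilde\alpha_\kappa|\le e^{2\gamma_i'}s<|z|e^{-\gamma_i'} .
\]
So $R$ has constant sign on $[1,\kappa)$ unless $|R_0+z\tilde\alpha_\kappa|\le|z|e^{-\gamma'_i}$. The numbers $\tilde\alpha_1,\dots,\tilde\alpha_{M_i}$ are $e^{-\gamma_i'}/(2\ell)$-separated. The exception therefore holds for at most $4\ell+1$ values of $\kappa$, and has probability $O(2^{-i})$.
\end{proof}

\smallskip
\textit{Large coefficients.} Let $i_0+5\le j<q$ and put $i=j-5$. Call $k\in W_j$ \emph{large} if
\[
\min_{1\le r\le M_i}|\xi_k-\xi_r|>e^{\gamma_j/2}\sigma_i ,
\]
and let $X_j$ be the number of large indices. If $k$ is large and we exchange $\xi_k$ with $\xi_1$, the new first entry is a $(\gamma_j/2)$-outlier among the first $M_i$ entries. This exchange preserves every $\CE\in\CG_{j+1}$. On $\CE$, the unique outlier is equally likely to occupy each of the $M_i$ positions. Since $|W_j|\le33M_i$,
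\begin{equation}\label{eqn:charge}
\E[X_j\one_\CE]\le33\,\P(\CE,\ Z_i>\gamma_j/2)\qquad(\CE\in\CG_{j+1}).
\end{equation}

Cut $W_j$ just before $k$ and just before $k+1$ for every large $k$. This gives at most $2X_j+1$ segments, all determined by $\CG_i$. Call $W_j$ \emph{bad} if the sign of $L$ is not constant on some segment.

\begin{claim}\label{claim:bad}
$\P(W_j\text{ is bad and }\CD_i\text{ fails})=O(2^{-j})$.
\end{claim}

\begin{proof}
Let $\CE\in\CG_i$ be the event that $|L(y')-L(y)|\le e^{-\gamma_i}\sigma_i$ whenever $y,y'$ lie in one segment. We first show that $\P(\CE^c\setminus\CD_i)=O(2^{-j})$.

Let $\Bu$ be $(\xi_1,\dots,\xi_{M_{j+1}})$ clipped at rank $K=2^{i-2}$. By Lemmas \ref{lemma:max} and \ref{lemma:clip}, the following hold except with probability $O(2^{-j})$:
\begin{itemize}
\item $\sigma(\Bu)=O(\sigma(\Bu_{[1,M_i]}))=O(\sigma_i)$;
\item $|\sum_{1\le k\le M_i}(u_k-\bar u)|\le2^j\sigma(\Bu)$;
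\item the terms $u_k-\bar u$ contribute at most $2^je^{-\gamma_j}\sigma(\Bu)$ to any increment of $L$ within $W_j$.
\end{itemize}
Write $\xi_k=(u_k-\bar u)+(\xi_k-u_k)+\bar u$. We bound the contributions of the last two parts.

Since $2K<M_i$, some $\xi_r$ with $1\le r\le M_i$ is unclipped, and $|\xi_k-u_k|\le|\xi_k-\xi_r|$. This is at most $2\sigma_i$ for $k\le M_i$, and at most $3e^{\gamma_j/2}\sigma_i$ for $k\in W_j$ that is not large. At most $2K$ of the differences $\xi_k-u_k$ are nonzero. So they contribute $O(2^je^{-\gamma_j/2}\sigma_i)$ to an increment within a segment.

The same bounds give $M_i|\bar u-\mu_i|=O(2^j\sigma_i)$. The constant $\bar u$ contributes at most $2\ell|\bar u|e^{-\gamma_j}$ in (A), at most $|\bar u|e^{-\gamma_j}$ in (B), and nothing in (C). Outside $\CD_i$ we have $\ell|\mu_i|\le e^{2\gamma_i}\sigma_i$ in (A), and $|\mu_i|\le\sigma_i/\delta$ in (B). As $\gamma_j\ge32\gamma_i$, the whole increment is $O(2^je^{-\gamma_j/2}\sigma_i)$. For large $i_0$ this is at most $e^{-\gamma_i}\sigma_i$, so $\CE$ holds.

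Now condition on $\CG_i$ and assume $\CE$. If $W_j$ is bad, then $\sigma_i>0$ and $|L(y)|\le e^{-\gamma_i}\sigma_i$ at the first point $y$ of some segment. The coefficients of $\xi_1,\dots,\xi_{M_i}$ in $L(y)$ are $e^{-\gamma_i}/(2\ell)$-separated. By Theorem \ref{thm:ball} with $\psi$ the identity, each segment accounts for probability $O(\ell/M_i)=O(2^{-j})$. Finally, $\E X_j\le33$ by \eqref{eqn:charge}.
\end{proof}

\smallskip
\textit{Conclusion.} Consider the windows with $\max(i^*,i_0+5)\le j<q$; sums over $j$ below are restricted to these. Consecutive windows share an endpoint. So the windows that are not bad are covered by at most $1+\#\{\text{bad windows}\}+2\sum_jX_j$ intervals, on each of which $L$ has constant sign. By Lemma \ref{lemma:Descartes}, the value of $V$ on the union of all these windows is
\[
O\Big(1+\sum_jV_j\one_{\CD_{j-5}}+\sum_jV_j\one_{\{W_j\text{ bad}\}\setminus\CD_{j-5}}+\sum_jX_j\Big).
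\]
The event $\CD_{j-5}\cap\{i^*\le j\}$ belongs to $\CH_j$ and implies $j-5\le i^*\le j$. So the first sum has bounded $L^{5/4}$ norm by (a). The second has bounded norm by (b) and Claim \ref{claim:bad}. We include both in $Y$, along with the quantity in Claim \ref{claim:inside}.

Let $X$ be the remaining term. By \eqref{eqn:charge},
\[
\E X=O\Big(\sum_i\P(Z_i>\gamma_{i+5}/2,\ i^*\le i+5)\Big),
\]
where $i\ge i_0$. This gives \eqref{eqn:X1}. If $Z_i>3\gamma'_i$ and $i^*\le i+5$, then $i\le i^*\le i+5$. That happens for at most six values of $i$, which gives \eqref{eqn:X2}.
\end{proof}

\section{Gaussian comparison: proof of Theorems \ref{thm:main} and \ref{thm:neg}}\label{sect:main}

\subsection{Tiles}
We use a covering adapted to the Newton polygon of $\Bc$. A related partition appears in \cite{S1}. Let $s_k=\log(c_{k-1}/c_k)$ for $1\le k\le n$. These \emph{slopes} are nondecreasing. Let $\Sigma$ be the set of points within distance $1$ of a slope. For $t\in\R$ put
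\[
\ell(t)=\min\big\{\ell\in\Z_{\ge1}:\ \#\{k:|s_k-t|\le1/\ell\}\le\ell\big\}.
\]
The \emph{tile} $T(t)$ is the open interval with center $t$ and radius $1/(4\ell(t))$. We call $\ell(t)$ its \emph{scale}.

Intersecting tiles have scales within a factor $2$. Indeed, if $T(t)$ meets $T(t')$ and $\ell(t')\ge\ell(t)=\ell$, then $|t-t'|\le1/(2\ell)$. So at most $\ell$ slopes lie within $1/(2\ell)$ of $t'$, and $\ell(t')\le2\ell$.

Let $t\in\Sigma$ and $\ell=\ell(t)$. At least $\ell$ slopes lie within $2/\ell$ of $t$. This follows from minimality if $\ell\ge2$, and from $t\in\Sigma$ if $\ell=1$. Hence there is an integer $a\in[0,n-\ell]$ such that
\begin{equation}\label{eqn:a}
\begin{cases}
s_k<t-1/\ell&\text{for }k\le a,\\
|s_k-t|\le2/\ell&\text{for }a<k\le a+\ell,\\
s_k>t+1/\ell&\text{for }k>a+\ell.
\end{cases}
\end{equation}
For $|t'-t|\le1/(2\ell)$, the weights $c_ke^{kt'}$ are therefore within a factor $e^3$ of their maximum on $[a,a+\ell]$. Outside this range they decay by a factor at least $e^{1/(2\ell)}$ per step. It follows that
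\begin{equation}\label{eqn:mass}
\rho=\Theta(\ell)\ \text{ on }T(t),\qquad G_{T(t)}=\Theta(1).
\end{equation}

Fix a minimal finite cover $\CT$ of $\Sigma$ by tiles centered in $\Sigma$. No point lies in three of its members, so $|\CT|=O(G)$.

Suppose that the components of $\Sigma$ contain $n_1,\dots,n_r$ slopes, from left to right. At an endpoint $t$ of a component we have $\ell(t)\le2$, so a tile containing it has scale at most $4$. The scale at most doubles from one tile to the next, and a tile of scale $\ell$ contains at most $\ell$ slopes. So the $h$-th component meets $\Omega(\log(2n_h))$ tiles. As a tile meets at most two components,
\begin{equation}\label{eqn:count}
\log(2n)\le\sum_{h=1}^r\log(2n_h)=O(|\CT|)=O(G).
\end{equation}

Put $\phi(\ell)=\sum_i\P(Z_i>2^i)$, where $Z_i$ is the value of $Z$ on $2^i\ell$ of the permuted entries, and the sum is over $i\ge2$ with $2^i\ell\le n$.

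\begin{lemma}\label{lemma:tile}
If $T\in\CT$ has scale $\ell$, then $N_T(f)\le X+Y$, where $X,Y\ge0$, $\|Y\|_{5/4}=O(1)$ and $\E X=O(\min\{1,\phi(\ell)\})$.
\end{lemma}

\begin{proof}
Let $T=T(t)$, take $a$ from \eqref{eqn:a}, and put $a'=a+\lfloor\ell/2\rfloor$. We use an interval $J=(t_-,t_+)\supset T$ with $|t_\pm-t|\in\{\frac1{4\ell},\frac1{2\ell}\}$, so that $|J|\le1/\ell$. By Lemma \ref{lemma:Descartes} and reflection, it suffices to choose $t_+$ so that $V([a',\infty))$ obeys the stated bound for either choice of $t_-$.

Proposition \ref{prop:tail} with $m=a+\ell$ handles $V([a+3\ell,\infty))$. If $\ell<100$, then $V([a',a+3\ell])=O(1)$ trivially. Otherwise let $k_0=a+\lfloor\ell/4\rfloor$, and choose $t_+$ with $|t_+-s_{k_0}|\ge1/(8\ell)$. Recall that $\beta_k/\beta_{k-1}=e^{t_+-s_k}$. Take $A=[a,k_0)$ if $s_{k_0}<t_+$, and $A=[k_0,a')$ otherwise. In both cases $\beta$ is monotone on $A\cup(A+1)$, with consecutive differences $\Omega(\max_k\beta_k/\ell)$. Lemma \ref{lemma:window}, with $W=[a',\min(a+3\ell,n-1)]$, gives $\|V([a',a+3\ell])\|_{5/4}=O(1)$. In (B), the excluded event costs $O(\ell e^{-\Omega(\ell)})$ by Fact \ref{fact:sample}.
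\end{proof}

\subsection{Gaps}
Let $J_0,\dots,J_r$ be the components of $\R\setminus\Sigma$, from left to right. We call them \emph{gaps}. Since $f$ has finitely many possible outcomes, we may shorten $J_0$ and $J_r$ to bounded intervals without losing zeros.

\begin{lemma}\label{lemma:gaps}
We have $\sum_h\E N_{J_h}(f)=O(|\CT|)$. Each gap satisfies $\E N_{J_h}(f)=O(1+\phi(1))$. Each open interval $J$ of length at most $1$ inside a gap satisfies $\E N_J(f)=O(1)$.
\end{lemma}

\begin{proof}
Put $m_h=n_1+\dots+n_h$. For an open interval $J\subset J_h$, Proposition \ref{prop:tail} applies with $\ell=1$ and $m=m_h$, and so does its reflection. This gives the last two assertions.

For the first, by \eqref{eqn:count} and reflection, it suffices to bound
\begin{equation}\label{eqn:gapsum}
\sum_i\sum_h\P\Big(\gamma_{i+5}(h)/2<Z_i\le3\gamma_i(h)+3\cdot2^i|J_h|\Big),
\end{equation}
where $m_h+2^{i+5}<n$ and $\gamma_i(h)$ refers to $J_h$. By exchangeability, the law of $Z_i$ does not depend on $h$. Fix $i$ and a value $z$ of $Z_i$, and let $H$ be the set of $h$ for which both inequalities hold.

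For $h\in H$ we have $z>0$, and $\gamma_i(h)<z/16$ by \eqref{eqn:gamma}. Hence $2^i|J_h|\ge z/4$. Suppose that $h<h'$ lie in $H$ and $m_{h'}-m_h\le2^i$. Every slope $s_k$ with $k>m_{h'}$ exceeds the right endpoint of $J_h$ by at least $|J_{h'}|$. Thus
\[
\gamma_{i+5}(h)\ge31\cdot2^i|J_{h'}|>2z,
\]
a contradiction. So the $m_h$ with $h\in H$ are $2^i$-separated, and
\[
|H|\le1+\sum_{h=1}^r\min(1,n_h2^{-i}).
\]
Summing over $i\le\log_2n$, we see that \eqref{eqn:gapsum} is $O(\sum_h\log(2n_h))=O(|\CT|)$.
\end{proof}

Lemmas \ref{lemma:tile} and \ref{lemma:gaps} show that, in each of the three models,
\begin{equation}\label{eqn:total}
\E N_\R(f)=O(|\CT|)=O(G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on the multiset of coefficients and use \eqref{eqn:total} in model (A). For the local bound, all but four of the tiles meeting $I$ are contained in $I$. By \eqref{eqn:mass} there are $O(1+G_I)$ of them. The rest of $I$ is covered by $O(1+|I|)$ open intervals of length at most $1$ inside gaps. Each of these pieces contributes $O(1)$.
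\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
For permutations, use \eqref{eqn:total} in model (B), with $\delta/2$ in place of $\delta$. An i.i.d.\ vector is $\delta/2$-spread except with probability $O_\delta(e^{-\Omega_\delta(n)})$, by Fact \ref{fact:sample}. The exceptional event contributes $O_\delta(1)=O_\delta(G)$, since there are at most $n$ roots.
\end{proof}

\section{Asymptotics: proof of Theorem \ref{thm:asym}}

We combine a functional limit theorem with uniform integrability of the local counts, as is done for i.i.d.\ coefficients in \cite{FK}. Constants may now depend on the uniform integrability in Condition \ref{cond:UI}.

\smallskip
\textit{Outliers are rare.} By Condition \ref{cond:UI}, $\mu$ is bounded, and there is $\theta>0$ such that every interval of length $\theta$ misses a fraction at least $2\theta$ of the entries of $\Bw$. Together with Markov's inequality, this shows that $\Bw$ is $2\delta$-spread for a fixed $\delta>0$.

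By Fact \ref{fact:sample}, except with probability $O(e^{-\Omega(M)})$, any $M-1$ entries of a sample of size $M$ have $\sigma=\Omega(\sqrt M)$. A $2^i$-outlier then requires an entry of modulus $\Omega(e^{2^i}\sqrt M)$. A union bound gives
\[
\phi(\ell)=O\Big(\sum_ie^{-\Omega(2^i\ell)}+\sum_ie^{-2^{i+1}}\,\E\big[\xi_0^2;\ |\xi_0|\ge\Omega(\sqrt\ell)\big]\Big).
\]
So $\phi(1)=O(1)$, and $\phi(\ell)\to0$ as $\ell\to\infty$, uniformly in $n$.

\smallskip
\textit{Exceptional tiles.} Call a tile of scale $\ell$ exceptional if $\ell\le H$, or $\ell\ge n/H$, or $1/H\le\mu^2\ell\le H$. For fixed $H$ there are $o(G)$ tiles of the first and third kinds, by hypothesis and \eqref{eqn:mass}. The mean of the law defining $\rho$ has derivative $2\rho^2$, so $\int\rho^2=n/2$. Hence there are $O(H)$ tiles of the second kind, and $G\to\infty$ by \eqref{eqn:count}. We can thus let $H\to\infty$ so slowly that only $o(G)$ tiles are exceptional.

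Each gap has an endpoint in a tile of scale at most $4$, so there are $o(G)$ gaps. Each gap and each exceptional tile contributes $O(1)$ to $\E N^\pm(P)$, by Lemmas \ref{lemma:tile} and \ref{lemma:gaps}. Each also contributes $O(1)$ to $G$; on a gap this is because $\rho(t)=O(e^{-\min_k|t-s_k|})$.

Partition $\Sigma$ into $O(|\CT|)$ intervals, each assigned to a tile containing it, with $O(1)$ intervals per tile. It suffices to consider any sequence of such intervals $I$, in tiles $T(t)$ with
\[
\ell\to\infty,\qquad\ell/n\to0,\qquad\text{and}\qquad\mu^2\ell\to0\ \text{ or }\ \mu^2\ell\to\infty .
\]
We must show that $\E N_I^\pm(P)-G_I\to0$, except that $\E N_I^+(P)\to0$ when $\mu^2\ell\to\infty$. By Lemma \ref{lemma:tile} and $\phi(\ell)\to0$, the counts $N_I^\pm(P)$ are uniformly integrable.

\smallskip
\textit{The local limit.} Take $a$ from \eqref{eqn:a}, and let $b_k=c_ke^{kt}/\max_jc_je^{jt}$. Then $b_k=O(e^{-|k-a|/\ell})$. For complex $|z|<1/2$ put
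\[
v_k(z)=\ell^{-1/2}(\pm1)^kb_ke^{z(k-a)/\ell},\qquad F_0=\sum_k(\xi_k-\mu)v_k,\qquad F_1=\sum_kv_k .
\]
The zeros of $P(\pm e^{t+z/\ell})$ are those of $F_0+\mu F_1$. We have $\max_k|v_k|=O(\ell^{-1/2})$, $\sum_k|v_k|^2=\Theta(1)$ and $\sum_k|v_k|=O(\sqrt\ell)$. Hence
\[
\E F_0(z)F_0(z')=\sum_kv_k(z)v_k(z')+O(\ell/n).
\]
The main term is the covariance for Gaussian coefficients. Pass to a subsequence along which it converges locally uniformly and the endpoints of $\ell(I-t)$ converge.

We use the following case of H\'ajek's theorem \cite{Haj}. Under Condition \ref{cond:UI}, if real vectors $\bm a$ satisfy $\|\bm a\|_\infty\to0$ and $\sigma(\bm a)\to s$, then $\sum_ka_k(\xi_k-\mu)$ converges in law to $N(0,s^2)$. This gives convergence of the finite dimensional distributions of $F_0$. The bound $\E|F_0(z)|^2=O(1)$ gives tightness. So $F_0$ converges in law to a Gaussian analytic function $\Phi$, which is real with positive variance on the real axis.

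Almost surely $\Phi$ has no multiple real zero, by Bulinskaya's lemma \cite[Proposition 1.20]{AW}, and no zero at the limiting endpoints. So the number of real zeros in the interval is almost surely continuous at $\Phi$. By the Kac--Rice formula \cite{EK}, its mean for $\Phi$ is $\lim G_I$.

For the minus sign, $F_1$ is an alternating sum of a sequence of total variation $O(\ell^{-1/2})$, so $\mu F_1\to0$. For the plus sign, $\mu F_1\to0$ if $\mu^2\ell\to0$. In both cases uniform integrability gives $\E N_I^\pm(P)-G_I\to0$. Finally, for the plus sign, $F_1=\Theta(\sqrt\ell)$ on $[-1/4,1/4]$. If $\mu^2\ell\to\infty$, then $N_I^+(P)=0$ with probability tending to $1$, and so $\E N_I^+(P)\to0$. \qed

\section{Application to critical points: proof of Theorems \ref{thm:crit} and \ref{thm:KM}}

With $\xi_k=w_{\pi(k)}$, we have $P_\pi^{(d)}(x)=d!\sum_{k=0}^{n-d}c_k\xi_{k+d}x^k$, where $c_k=\binom{k+d}{d}$. The slopes $s_k=-\log(1+d/k)$ are nondecreasing, so $\Bc$ is log-concave.

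\begin{proof}[Proof of Theorem \ref{thm:crit}]
\textit{Counting tiles.} At least half of each tile lies in $\Sigma$, and $\ell(\cdot)$ varies by a bounded factor on it. Hence $|\CT|=O(\int_\Sigma\ell(t)\,dt)$. Here $\Sigma\subset[-1-\log(d+1),1]$.

An interval $I\subset(-\infty,0)$ contains at most $1+\frac d4\int_I\sinh^{-2}(t/2)\,dt$ slopes. By the definition of $\ell(t)$, this gives
\[
\ell(t)=O\Big(1+\frac{\sqrt{d+1}}{\sinh(|t|/2)}\Big)\qquad(t<0).
\]
We use this for $t\le t_0=-(d+1)/(2n)$. The largest slope satisfies $s_{n-d}\le-d/n\le t_0+1/(2n)$. For $t\ge t_0$ we use $\ell(t)\le n$, together with $\ell(t)\le1+1/(t-s_{n-d})$ when $t>s_{n-d}$. Altogether,
\begin{equation}\label{eqn:tiles}
|\CT|=O\Big(\log(2n)+\sqrt{d+1}\log\frac{2n}{d+1}\Big)=O\Big(\sqrt{d+1}\log\frac{2n}{d+1}\Big).
\end{equation}

\textit{Positive roots.} Condition on $\xi_0,\dots,\xi_{d-1}$ and apply \eqref{eqn:total} in model (A).

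\textit{Negative roots.} As in \cite{S1}, we multiply by $1-x$ to remove the common part of the coefficients. Let $Q=((1-x)P_\pi)^{(d+1)}$. Then
\[
\big((1-x)^{d+1}P_\pi^{(d)}\big)'=(1-x)^dQ .
\]
If $P_\pi^{(d)}\ne0$, then $Q\ne0$, and Rolle's theorem gives $N^-(P_\pi^{(d)})\le1+N^-(Q)$. With $\xi_{n+1}=0$,
\[
Q(x)=(d+1)!\sum_{k=0}^{n-d}\binom{k+d+1}{d+1}(\xi_{k+d+1}-\xi_{k+d})x^k .
\]
Conditionally on $\xi_0,\dots,\xi_d$, the function $Q(-e^t)$ follows model (C). Apply \eqref{eqn:total}, and \eqref{eqn:tiles} with $(n+1,d+1)$ in place of $(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
Condition on $\xi_0,\dots,\xi_{d-1}$. Since $\max_iw_i^2=o(n)$, the remaining entries satisfy Condition \ref{cond:UI} after scaling by $1+o(1)$, uniformly in the conditioning. This changes $\log(\mu^2+1/n)$ by $O(1)$.

Suppose that $t\to0$ and $n|t|\to\infty$, and let $k$ have the law proportional to $c_k^2e^{2kt}$. For $t<0$, the variable $2|t|k$ converges with all moments to a Gamma variable of shape $2d+1$. For $t>0$, the variable $2t(n-d-k)$ converges with all moments to a standard exponential. Hence
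\[
\rho(t)\sim\frac{\sqrt{2d+1}}{2|t|}\quad(t<0),\qquad\rho(t)\sim\frac1{2t}\quad(t>0).
\]
For fixed $\eps>0$, the ranges $|t|\ge\eps$ and $|t|\le1/(\eps n)$ contribute $O_{d,\eps}(1)$ to $G$. With $\theta_d=(1+\sqrt{2d+1})/(2\pi)$, we obtain $G_{I_H}=O_{d,H}(1)$ and
\[
G\sim\theta_d\log n,\qquad G_{\{\mu^2\rho\le1\}}=\theta_d\log\frac1{\mu^2+1/n}+o(\log n).
\]
Now apply Theorem \ref{thm:asym}. For $w_i=i$, scaled to have variance $1$, we have $\mu\to\sqrt3$.
\end{proof}

\section{Further comments}

Theorem \ref{thm:main} gives the order of the maximum over all exchangeable laws. An individual law can have far fewer roots. Positive coefficients give no positive roots, and Zaporozhets \cite{Zap} found an i.i.d.\ law for which the Kac polynomial has a bounded expected number of real roots.

\subsection{Further problems}
\begin{itemize}
\item What is the best constant in Theorem \ref{thm:main}? The stable laws studied in \cite{LS} show that it exceeds $1$.
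\item Theorems \ref{thm:crit} and \ref{thm:KM} do not characterize the vectors $\Bw$ for which $\E N^*(P_\pi)$ has order $\log n$. Can the order be read from the sorted entries of $\Bw$?
\item For which weights, other than those of Theorem \ref{thm:crit}, can Condition \ref{cond:spread} be removed from Theorem \ref{thm:neg}?
\item Which quantity replaces $G$ in Problem \ref{problem} when $\Bc$ is not log-concave?
\end{itemize}

\end{document}
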